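\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\whizard}{\texttt{WHIZARD}}
\newcommand{\oMega}{\texttt{O'Mega}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\mathbb{E}\,#1}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Multi-Photon Matrix Elements for Linear Colliders\\
  in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the tree amplitude for $e^+e^-$ annihilation with $n$
initial-state photons of arbitrary helicities can be evaluated to any
prescribed accuracy in a time almost linear in $n$, where recursive
generators need $n\,2^n$ operations.  The cost is polynomial in the inverse
accuracy.  The error is a mean square over the photon azimuths, in units of
the eikonal factors.  The result holds for massless beams and all photon
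energies and polar angles allowed by $\sqrt{s'}\ge\frac34\sqrt s$, and extends
to radiative return.  It rests on a proof that the Euler-summed soft expansion
converges geometrically, uniformly in $n$.
\end{abstract}

\section{Introduction}

Initial-state radiation (ISR) affects every annihilation process at an
$e^+e^-$ collider.  \whizard~2.2~\cite{source} offers two descriptions of it.
A structure function resums soft radiation and includes collinear radiation to
third order, but lacks the exact dependence on the photon momenta.  The
generator \oMega~\cite{omega} supplies the exact tree amplitude for $n$
explicit photons.  It computes one spinor for every subset of them, and so
needs of order $n\,2^n$ operations per helicity configuration.

We show that event generation does not require this exponential cost.  Divided
by its eikonal factors, the exact amplitude has an azimuthal mean square that
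is bounded independently of $n$.  A fixed number of terms of its soft expansion
then gives a fixed accuracy at every multiplicity.  These terms can be computed
in almost linear time, although each of them involves all photons.

No ordering of energies or angles is assumed.  The constants do not depend on
the helicities or on the soft and collinear cuts.  We do require that, apart
from a few hard photons, the radiation takes less than $4/9$ of the momentum of
each beam.  This covers, for instance, the whole phase space of
$e^+e^-\to ZH+n\gamma$ at $250$~GeV.

The result is asymptotic, and our constants are very large.  The method has not
been implemented, and we claim no gain at small $n$.

\section{Development}

\subsubsection*{Recursion}

Off-shell recursion~\cite{BG,alpha,omega} reduced the cost of multi-photon
amplitudes from factorial to exponential.  It remains the basis of current
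generators~\cite{amplicol,acraic}.  Compact formulas exist when nearly all
photons have the same helicity~\cite{KS,OS}.  These configurations are an
exponentially small fraction of the total.

\subsubsection*{Soft Expansion}

The method of Yennie, Frautschi and Suura~\cite{YFS} and its amplitude version
CEEX~\cite{ceex} expand in the number of photons that are treated beyond the
eikonal approximation.  The next-to-leading power in the soft limit is known
for all $n$~\cite{engel}.  Price has recently automated CEEX with remainders for
a selectable number $J$ of photons~\cite{acraic}, and has added the leading
collinear logarithms to all orders~\cite{priceLL}.  These calculations include
mass effects and virtual corrections, which we do not treat.  However, a
truncation at $J$ photons has of order $n^J$ terms, and we know of no bound on
its error that is uniform in $n$.

\subsubsection*{Polynomial Algorithms}

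The closest rigorous result is due to Zhang~\cite{zhang}.  It approximates the
colour-summed MHV gluon weight in polynomial time, provided the angles are
strongly ordered.  That algorithm is deterministic and has a pointwise relative
error.  Our error criterion is weaker, but we allow all helicities and need no
hierarchy.  To our knowledge, no polynomial algorithm has been given for
multi-photon amplitudes with generic helicities.

\subsubsection*{Methods}

Several tools are borrowed.  The separation of the eikonal factors by a gauge
choice goes back to Grammer and Yennie~\cite{GY}.  Bounding creation operators
by the photon energy is standard in nonrelativistic QED~\cite{BFS}.
Approximation algorithms based on analytic continuation were developed by
Barvinok~\cite{barvinok}.  The random labels of Sec.~\ref{sec:alg} are the
colour coding of Alon, Yuster and Zwick~\cite{AYZ}, and the compression there
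follows interpolation-based multipole methods~\cite{FD}.  The new ingredient is
the uniform estimate of Sec.~\ref{sec:bounds}.

\section{Physics}

\subsubsection*{Process Definition}

A massless electron and positron radiate $n$ photons and annihilate through an
arbitrary $s$-channel vector or axial current.  This is the complete tree
amplitude for final states such as $ZH$, $ZHH$ and $\nu_\mu\bar\nu_\mu$.  For
$t\bar t$ or $\mu^+\mu^-$ it is the gauge-invariant ISR part.  We fix the
electron helicity; the other one follows by parity.

We set $s=1$ and write vectors as $v=(v^+,v^-,v_\perp,\bar v_\perp)$, with
\[
 \sigma(v)=\begin{pmatrix}v^-&-\bar v_\perp\\-v_\perp&v^+\end{pmatrix},
 \qquad v^2=\det\sigma(v).
\]
The beams are $p_1=(1,0,0,0)$ and $p_2=(0,1,0,0)$.  The photon momenta are
\[
 k_i=(x_i,y_i,q_i,\bar q_i),\qquad q_i=\sqrt{x_iy_i}\,e^{i\varphi_i},
 \qquad x_i,y_i>0 .
\]
For a set $B$ of photons, let $k_B$, $X_B$, $Y_B$, $Q_B$ be the sums of $k_i$,
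$x_i$, $y_i$, $q_i$.  Without an index, $X,Y,Q$ refer to all photons.  The
annihilation takes place at $s'=(1-X)(1-Y)-|Q|^2$.

For the two helicities, labelled $\pm$, we use the polarization vectors
\[
 e_i^{(+)}=(x_i,0,q_i,0),\qquad e_i^{(-)}=(x_i,0,0,\bar q_i).
\]
They satisfy $e_i^2=e_i\cdot k_i=0$ and $e_i\cdot e_i^*=-|q_i|^2/2$.  Up to a
phase, the amplitude is
\begin{equation}
 \mathcal M=\tr(\Gamma T)\prod_{i=1}^n\frac{\sqrt{8\pi\alpha}}{|q_i|}\,.
\end{equation}
The product is the usual eikonal factor, and the $2\times2$ matrix $\Gamma$ is
the annihilation vertex.  The matrix $T$ is the sum of all diagrams on the
electron line, with vertices $\sigma(e_i)$, left open at $\Gamma$.  It is the
object that we compute.

We write $\mathbb E$ for the average over independent uniform azimuths, and
$\|T\|^2=\av{\tr T^\dagger T}$.  Scaling all photon momenta by $\lambda$ defines
the soft expansion $T(\lambda)=\sum_k\lambda^kT_k$, with $T(1)=T$.

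\subsubsection*{Results}

Fix $0<\Delta\le1$.  Suppose that the photons can be divided into a hard set
$H$ with $h$ elements and a soft set $S$ of any size, such that
\begin{equation}\label{eq:cond}
 X_H+\tfrac94X_S\le1-\Delta,\qquad Y_H+\tfrac94Y_S\le1-\Delta .
\end{equation}
The set $H$ may be empty.  Throughout, $C$ denotes constants that depend only
on $\Delta$.  The following statements hold for all $n$, all $x_i,y_i$ that
obey~\eqref{eq:cond}, and all helicities.

\medskip\noindent\textbf{A (convergence).}
\emph{There are $\beta>1$ and explicit weights $\pi_{mk}\in[0,1]$, depending
only on $\Delta$, such that for every $m$}
\begin{equation}\label{eq:A}
 \|T\|\le C^{h+1},\qquad \|T-T^{[m]}\|\le C^{h+1}\beta^{-m},\qquad
 T^{[m]}=\sum_{k=0}^m\pi_{mk}T_k .
\end{equation}

\noindent\textbf{B (cost).}
\emph{Let $0<\epsilon\le\frac12$, let $x_{\min}$ be the smallest of all $x_i$
and $y_i$, and put $\ell=1+\ln(1/x_{\min})$.  A randomized algorithm computes a
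matrix $\tilde T$ from the momenta and helicities in at most}
\begin{equation}\label{eq:B}
 n\,\ell^3\,(e^h/\epsilon)^C
\end{equation}
\emph{arithmetic operations.  Averaged over its random choices,
$\|\tilde T-T\|^2$ is at most $\epsilon^2$.}

\medskip
We prove A in Sec.~\ref{sec:bounds} and B in Sec.~\ref{sec:alg}.
Section~\ref{sec:lc} derives the consequences for event generation.

\subsubsection*{Process Evaluation}

The electron column spinor and the positron row spinor, after emission of a
set $B$, are defined by $\Psi(\emptyset)=(1,0)^T$, $\bar\Psi(\emptyset)=(0,1)$
and
\begin{align}
 \sigma(p_1-k_B)\,\Psi(B)&=\sum_{i\in B}\sigma(e_i)\,\Psi(B\setminus i),
 \label{eq:rec1}\\
 \bar\Psi(B)\,\sigma(k_B-p_2)&=\sum_{i\in B}\bar\Psi(B\setminus i)\,
 \sigma(e_i-k_i).\label{eq:rec2}
\end{align}
The second line uses a different gauge.  To return to the original one, note
that $k_A=k_B+k_{A\setminus B}$ gives
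\[
 \sum_{B\subset A}\bar\Psi(B)\,\sigma(k_A-p_2)
 =\sum_{i\in A}\ \sum_{B\subset A\setminus i}\bar\Psi(B)\,\sigma(e_i).
\]
Thus $\sum_{B\subset A}\bar\Psi(B)$ is the positron spinor for the
polarizations $e_i$.  Summing over the assignments of photons to the beams, we
obtain
\begin{equation}\label{eq:T}
 T=\sum_{B\cap B'=\emptyset}\Psi(B)\,\bar\Psi(B').
\end{equation}
Photons outside $B\cup B'$ contribute only their eikonal factor.  For $n=1$, the
two helicities give $(1-x,-q)^T(0,1)$ and $(1,0)^T(-q,1-y)$, which reproduce the
familiar numerator $(1-x)^2+(1-y)^2$.

A function $\psi(B)$ that depends only on the azimuths of the photons in $B$ is
a vector in a tensor product with one factor per photon.  That factor consists
of pairs $(c,f)$, a number $c$ for the absent photon and a function
$f(\varphi_i)$ for the present one.  On it we define
\[
 N_i(c,f)=(0,f),\qquad a_i(c,f)=(0,c),\qquad N_i'=N_i+a_i .
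\]
Put $\hat X=\sum x_iN_i'$, $\hat Y=\sum y_iN_i$, $\hat Q=\sum\hat Q_i$ and
$\tilde Q=\sum\tilde Q_i$, where
\[
 (\hat Q_i,\tilde Q_i)=
 \begin{cases}(q_iN_i',\ \bar q_iN_i)&\text{for helicity }+,\\
 (q_iN_i,\ \bar q_iN_i')&\text{for helicity }-.\end{cases}
\]
With $\Psi=(\psi,-\eta)^T$ and $\zeta=1/\lambda$, Eq.~\eqref{eq:rec1} for the
scaled momenta reads
\begin{equation}\label{eq:dirac}
 (\zeta-\hat X)\,\eta=\hat Q\psi,\qquad \hat Y\psi=-\tilde Q\eta,\qquad
 \psi(\emptyset)=1 .
\end{equation}
The pair $(\bar\Psi_2,-\bar\Psi_1)$ obeys the same equations with
$x\leftrightarrow y$ and reversed helicities.  It therefore suffices to study
one beam.

The denominators in~\eqref{eq:dirac} are $Y_B(\zeta-X_B)+|Q_B|^2$, and
$|Q_B|^2\le X_BY_B$.  Hence all poles of $T$ lie at real $\zeta$ between $0$ and
$\max(X,Y)\le1-\Delta$.

\section{Uniform Bounds}
\label{sec:bounds}

The proof follows a norm of $\psi$ along a parameter $\tau$ that suppresses each
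photon by $\theta_i=e^{-y_i\tau}$.  At $\tau=\infty$ no photon is left.  The norm
at $\tau=0$ controls the amplitude, and~\eqref{eq:dirac} limits the growth in
between.

\subsubsection*{Norms}

Let $0<\delta\le1$ and $d=\Delta/2$.  For a soft photon put
$w_i=3\theta_i^\delta$, so that $3\theta_i\le w_i\le3$.  Let $f_k$ be the Fourier
coefficients of $f$.  Omitting the photon index, we define
\begin{align}
 \|(c,f)\|^2&=|c|^2+2\theta\re(\bar cf_0)+w\,\av{|f|^2}
   &&\text{for a soft photon},\label{eq:soft}\\
 \|(c,f)\|^2&=|c|^2+d^2\theta\,|f|^2&&\text{for a hard photon}.\label{eq:hard}
\end{align}
The azimuths of hard photons are held fixed, and are averaged only at the end.
Norms, scalar products and adjoints of vectors and operators refer to the tensor
product of these forms at the current $\tau$.

Orthonormal coordinates for~\eqref{eq:soft} are
\[
 g_\Omega=c+\theta f_0,\qquad g_0=\sqrt{w-\theta^2}\,f_0,\qquad
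 g_k=\sqrt w\,f_k\quad(k\ne0).
\]
The corresponding basis vectors are $|\Omega\rangle=(1,0)$ and $|k\rangle$.  We
have $c=g_\Omega-\gamma g_0$ with $\gamma^2=\theta^2/(w-\theta^2)$, and
$1+\gamma^2=w/(w-\theta^2)\le3/2$.  It follows that $\|N\|^2\le3/2$ and
$\|a\|^2\le9/2$, so $\|N\|+\|a\|\le4$.  For a hard photon, $N$ is an orthogonal
projector and $\|a\|=d\sqrt\theta$.  In both cases
\begin{equation}\label{eq:four}
 \|N_i'\|\le4,\qquad\|\hat Q_i\|,\ \|\tilde Q_i\|\le4|q_i|,\qquad
 \sum_i|q_i|\le\sqrt{XY}\le1 .
\end{equation}

Let $P_i$ project a soft photon on $|\Omega\rangle$, let $P_i^\perp=1-P_i$, and
define
\[
 \cN(\tau)=\|\psi\|^2,\qquad \cE(\tau)=\sum_{i\in S}y_i\|P_i^\perp\psi\|^2 .
\]
Then $\cN(\infty)=1$.  For $v=(c,f)$, differentiation of~\eqref{eq:soft} gives
\[
 \theta\partial_\theta\|v\|^2=2\re\langle v,Nv\rangle-(2-\delta)\,w\,\av{|f|^2}
 \le2\re\langle v,Nv\rangle-(2-\delta)\|P^\perp v\|^2 .
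\]
For~\eqref{eq:hard} the derivative is at most $2\re\langle v,Nv\rangle$.  These
inequalities between Hermitian forms persist under tensor products with
positive forms.  We multiply them by $y_i$, sum over $i$ and
use~\eqref{eq:dirac}:
\begin{equation}\label{eq:energy}
 -\frac{d\cN}{d\tau}\le-2\re\langle\tilde Q^\dagger\psi,\eta\rangle
 -(2-\delta)\,\cE .
\end{equation}

\subsubsection*{Operator Sums}

Suppose that operators $O_i$, each acting on one soft photon, satisfy
\begin{gather}
 P_iO_iP_i=0,\qquad\|O_iP_i\|^2\le|q_i|^2w_i,\nonumber\\
 \|P_iO_i^\dagger\psi\|+\|O_iP_i^\perp\psi\|\le r\,|q_i|\,\|P_i^\perp\psi\| .
 \label{eq:hyp}
\end{gather}
Then
\begin{equation}\label{eq:sum}
 \Big\|\sum_{i\in S}O_i\psi\Big\|\le r\sqrt{X_S\,\cE}
 +\Big(\cN\sum_{i\in S}|q_i|^2w_i\Big)^{1/2}.
\end{equation}
Indeed, put $V_i=O_iP_i$.  Operators on different photons commute, so
$\langle V_i\psi,V_j\psi\rangle=\langle V_j^\dagger\psi,V_i^\dagger\psi\rangle$
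for $i\ne j$.  Therefore
\[
 \Big\|\sum V_i\psi\Big\|^2\le\cN\sum\|V_i\|^2
 +\Big(\sum\|V_i^\dagger\psi\|\Big)^2 .
\]
Take the square root and add $\sum\|O_iP_i^\perp\psi\|$.  The Cauchy--Schwarz
inequality with $|q_i|^2=x_iy_i$ gives~\eqref{eq:sum}.  The azimuthal average is
what will supply the condition $P_iO_iP_i=0$.

\subsubsection*{Physical Momenta}

We first take $\re\zeta\ge1-\Delta/2$, which includes $0<\lambda\le1$, and choose
$\delta=\Delta/4$.  For a soft photon,
\[
 \tfrac32\|v\|^2-\re\langle v,N'v\rangle
 =(\tfrac32-\theta)|c|^2-(w-2\theta)\re(\bar cf_0)+\tfrac12w\,\av{|f|^2}\ge0,
\]
because $(w-2\theta)^2\le w(3-2\theta)$.  For a hard photon,
$\re\langle v,N'v\rangle\le(1+d/2)\|v\|^2$.  With~\eqref{eq:cond}, this yields
\begin{equation}\label{eq:z}
 \re\langle\eta,(\zeta-\hat X)\eta\rangle\ge z\|\eta\|^2,\qquad
 z=\tfrac14\Delta+\tfrac34X_S .
\end{equation}
Write $\tilde Q^\dagger=\hat Q+R$.  By~\eqref{eq:dirac} and~\eqref{eq:z},
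\begin{equation}\label{eq:square}
 -2\re\langle\tilde Q^\dagger\psi,\eta\rangle
 \le-2z\|\eta\|^2+2\|R\psi\|\,\|\eta\|\le\frac{\|R\psi\|^2}{2z}\,.
\end{equation}
Only the difference $R=\sum R_i$, with $R_i=\tilde Q_i^\dagger-\hat Q_i$, can
thus make the norm grow.

For a soft photon, insert $v=(c,f)$ and $v'=(c',f')$ in the scalar product
of~\eqref{eq:soft}.  The terms in $\bar ff'$ cancel, and the term in $\bar cc'$
has zero average.  What remains is
\[
 \langle v,\tilde Q_iv'\rangle-\langle\hat Q_iv,v'\rangle
 =\mp|q_i|\big(A_1\,\bar c\,f_1'+A_2\,\overline{f_{-1}}\,c'\big).
\]
Here $(A_1,A_2)=(w-\theta,\theta)$ for helicity $+$, and $(\theta,w-\theta)$ for
helicity $-$.  With $|c\rangle=|\Omega\rangle-\gamma|0\rangle$, this says
\[
 R_i=\mp\frac{|q_i|}{\sqrt w}
 \Big(A_1\,|1\rangle\langle c|+A_2\,|c\rangle\langle-1|\Big).
\]
The first two conditions in~\eqref{eq:hyp} follow at once.  To check the third,
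let $m_k$ be the norm of the component of $\psi$ with photon $i$ in the state
$|k\rangle$.  The left-hand side equals
\[
 \frac{|q_i|}{\sqrt w}\Big(A_1m_1+
 \sqrt{A_1^2\gamma^2m_0^2+A_2^2(1+\gamma^2)m_{-1}^2}\Big)
 \le|q_i|\sqrt{\frac{A_1^2+A_2^2}{w-\theta^2}}\;\|P_i^\perp\psi\| .
\]
Since $\theta(w+2)\le2w$, we have $A_1^2+A_2^2\le w(w-\theta^2)$.  Hence
$r=\sqrt3$ is admissible.

For a hard photon, $R_i$ is $-q_ia_i$ or $q_ia_i^\dagger$.  The sum of these
operators has norm at most $d\,(\sum_Hy_i\theta_i)^{1/2}$.  Altogether,
\[
 \|R\psi\|\le\sqrt{3X_S\,\cE}+\sqrt{\rho\,\cN},\qquad
 \rho=2\sum_{i\in S}|q_i|^2w_i+2d^2\sum_{i\in H}y_i\theta_i .
\]
The square of this is at most
$3(1+\delta)X_S\,\cE+(1+1/\delta)\rho\,\cN$.  From $X_S\le4/9$ and
$\delta=\Delta/4$ we get $3(1+\delta)X_S\le2z(2-\delta)$.  The negative term
in~\eqref{eq:energy} therefore absorbs the term proportional to $\cE$, and
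\[
 -\frac{d\cN}{d\tau}\le\frac{10}{\Delta^2}\,\rho\,\cN,\qquad
 \int_0^\infty\rho\,d\tau=\frac{6X_S}{\delta}+2d^2h
 \le\frac{11}\Delta+\frac{\Delta^2h}2 .
\]
Neither the multiplicity nor the cuts appear in this integral.  At $\tau=0$ we
conclude that
\begin{equation}\label{eq:phys}
 \|\psi\|^2\le\exp(110\Delta^{-3}+5h),\qquad
 \|\eta\|\le\frac{16}\Delta\,\|\psi\| ,
\end{equation}
where the second bound follows from~\eqref{eq:four} and~\eqref{eq:z}.

\subsubsection*{Small Momenta}

We also need a bound for $|\zeta|\ge260$ with arbitrary phase.  For later use,
we replace each $a_i$ by $t_ia_i$ with $|t_i|\le1$.  This multiplies $\Psi(B)$ by
$\prod_{i\in B}t_i$, and leaves~\eqref{eq:four} and~\eqref{eq:energy} valid.  We
now treat all photons as soft, choose $\delta=1$, and use only $X,Y\le1$.

Both $\hat Q_i$ and $\tilde Q_i^\dagger$ satisfy~\eqref{eq:hyp} with $r=8$.  The
first condition holds because $\av{q_i}=0$.  The second holds because
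$\|\hat Q_i\Omega\|\le|q_i|\sqrt w$ and
$\|\tilde Q_i^\dagger\Omega\|\le|q_i|\theta/\sqrt w$.  The third follows
from~\eqref{eq:four}.  Moreover, $\|(\zeta-\hat X)^{-1}\|\le1/256$.  With
$\rho=\sum|q_i|^2w_i$, Eqs.~\eqref{eq:energy} and~\eqref{eq:sum} give
\[
 -\frac{d\cN}{d\tau}\le\frac1{128}\big(8\sqrt\cE+\sqrt{\rho\,\cN}\big)^2-\cE
 \le\frac{\rho\,\cN}{64}\,.
\]
Since $\int\rho\,d\tau=3X\le3$, we obtain at $\tau=0$
\begin{equation}\label{eq:small}
 \|\psi\|^2\le e^{3/64},\qquad\|\eta\|\le\|\psi\|/64 .
\end{equation}

\subsubsection*{Both Beams}

Each entry of~\eqref{eq:T} has the form
$\psi*\chi=\sum_{B\cap B'=\emptyset}\psi(B)\chi(B')$.  We claim that, with the
norms at $\tau=0$,
\begin{equation}\label{eq:prod}
 \av{|\psi*\chi|^2}\le(1+1/d)^{2h}\,\|\psi\|^2\,\|\chi\|^2 .
\end{equation}
The map $*$ is the tensor product of the one-photon maps $cc'+cf'+fc'$.  For a
hard photon this is a bilinear form of norm at most $1+1/d$.  For a soft photon,
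write $f=f_0+f_\perp$.  Then
\begin{align*}
 \|(c,f)\|^2&=|g_\Omega|^2+2|f_0|^2+3\,\av{|f_\perp|^2},\\
 cc'+cf'+fc'&=(g_\Omega g_\Omega'-f_0f_0')+f_\perp c'+cf_\perp' .
\end{align*}
The bracket is a bilinear form of norm one, and
$|c|^2\le\frac32(|g_\Omega|^2+2|f_0|^2)$.

Expand the tensor product, taking the second term for a set $D$ of soft photons
and the third for a disjoint set $D'$.  Let $\psi_D$ be the orthogonal component
of $\psi$ that has $f_\perp$ exactly on $D$, and define $\chi_{D'}$ likewise.
The norms of bilinear forms multiply under tensor products, and the azimuths in
$D$ and $D'$ are independent.  The term $(D,D')$ thus has a mean square of at
most
\[
 (1+1/d)^{2h}\,\big(\tfrac13\cdot\tfrac32\big)^{|D|+|D'|}\,
 \|\psi_D\|^2\,\|\chi_{D'}\|^2 .
\]
Terms with different unions $D\cup D'$ are orthogonal.  Each union arises from
$2^{|D|+|D'|}$ terms, so the Cauchy--Schwarz inequality cancels the powers of
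$1/2$.  Summing over $D$ and $D'$ proves~\eqref{eq:prod}.

Combining this with~\eqref{eq:phys} and~\eqref{eq:small} for both beams, we find
\begin{align}
 \|T(\lambda)\|&\le C^{h+1}&&\text{if }\re\zeta\ge1-\Delta/2,\label{eq:T1}\\
 \|T(\lambda)\|&\le2&&\text{if }|\zeta|\ge260,\text{ for all }|t_i|\le1.
 \label{eq:T2}
\end{align}

\subsubsection*{Summation}

Put $\mu=2\cdot260^2/\Delta$.  If $\zeta$ lies in neither of these two regions,
then
\[
 |\zeta+\mu|^2<\mu^2+2\mu(1-\Delta/2)+260^2\le(\mu+1-\Delta/4)^2 .
\]
We introduce the Euler variable $u$ and the number $\beta>1$ by
\[
 u=\frac{1+\mu}{\zeta+\mu}\,,\qquad\lambda=\frac u{1+\mu-\mu u}\,,\qquad
 \beta=\frac{1+\mu}{1+\mu-\Delta/4}\,.
\]
On the disc $|u|\le\beta$, the function $T$ is analytic and its norm is at most
$C^{h+1}$.  The physical point is $u=1$.  By Cauchy's estimate, truncating the
Taylor series in $u$ after order $m$ leaves an error of at most
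$C^{h+1}\beta^{-m}/(\beta-1)$ there.

The truncated series is $T^{[m]}$, where $\pi_{mk}$ is the sum of the Taylor
coefficients of $\lambda(u)^k$ through order $m$.  These coefficients are
nonnegative and add up to $\lambda(1)^k=1$, so $0\le\pi_{mk}\le1$.  This
proves~A.

\section{Technical Improvements}
\label{sec:alg}

By~\eqref{eq:A}, an integer $m$ with
$\ln(1/\epsilon)\le m\le C(h+\ln(1/\epsilon))$ makes the truncation error at most
$\epsilon/3$.  The coefficients of $\lambda^k$ in~\eqref{eq:dirac} obey
\begin{equation}\label{eq:graded}
 \eta_k=\hat Q\psi_{k-1}+\hat X\eta_{k-1},\qquad
 \psi_k=-\hat Y^{-1}\tilde Q\eta_k\qquad(k\ge1).
\end{equation}
Here $\eta_0=0$, and $\psi_0$ is the indicator of the empty set.  Each order adds
at most two photons.  Thus $T_k=\sum_AT_k(A)$, where $A=B\cup B'$ has at most
$2k$ elements.  A direct evaluation would take of order $n^{2m}$ operations.  We
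remove this power in two steps.

\subsubsection*{Labels}

Assign to each photon an independent uniform label from $\{1,\dots,2m\}$.  A
given set of $j\le2m$ photons has distinct labels with probability
\[
 p_j=\frac{(2m)!}{(2m-j)!\,(2m)^j}\ge e^{-2m}.
\]
For a set $L$ of labels, let $T_k[L]$ be the sum of $T_k(A)$ over those $A$ that
carry each label of $L$ once and no other label.  At every phase-space point,
\begin{equation}\label{eq:est}
 \sum_{k\le m}\pi_{mk}\sum_L\frac{T_k[L]}{p_{|L|}}
\end{equation}
is an unbiased estimator of $T^{[m]}$.

To bound its variance, give all photons with label $l$ the same multiplier
$t_l$.  Then $T_k[L]$ is the coefficient of $\lambda^k\prod_{l\in L}t_l$ in
$T(\lambda)$.  Cauchy's estimate and~\eqref{eq:T2} give
$\|T_k[L]\|\le2\cdot260^k$ for every labelling.  The norm of~\eqref{eq:est} is
therefore at most $C^m$.  An average over $C^m/\epsilon^2$ independent labellings
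has a root-mean-square error of at most $\epsilon/3$.

For a fixed labelling, we run~\eqref{eq:graded} with the rule that $a_i$ adds
photon $i$ only if its label is still unused.  This is exact on sets with
distinct labels, since their subsets also have distinct labels.  The remaining
steps then depend on a set $B$ only through its labels and its total momentum.

\subsubsection*{Compression}

For each order and each label set, we regard $\psi_k$ and $\eta_k$ as complex
measures in the variables $(Y_B,X_B,Q_B,\bar Q_B)$.  The recursion multiplies a
measure by $X_B$, $Q_B$, $\bar Q_B$ or $1/Y_B$, or it shifts the measure by a
photon momentum and multiplies it by $x_i$, $q_i$ or $\bar q_i$.  In the end only
the total masses are needed.  Equation~\eqref{eq:T} combines them over pairs of
disjoint label sets.

The dependence on $X_B,Q_B,\bar Q_B$ is polynomial of degree at most $2m$.  We
keep the moments up to this degree, and shift them with the binomial theorem.
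This step is exact.

After each shift, we replace a mass at $Y_B$ by masses at the $b+1$ Chebyshev
points of the dyadic interval $[2^j,2^{j+1}]$ that contains $Y_B$.  Their weights
are the Lagrange polynomials evaluated at $Y_B$.  The empty set is kept exactly.
Each replacement at most doubles $Y_B$, and all nodes stay above $x_{\min}/2$.
Hence only $O(m+\ell)$ intervals occur.

If all later steps were exact, they would integrate the measure against a test
function $G$.  It is a sum of at most $(3n+3)^{2m}$ terms.  Each term is a product
of factors of modulus at most one and of at most $m$ factors $1/(Y_B+y)$ with
$y\ge0$.  The compression replaces $G$ by its Chebyshev interpolant in $Y_B$.

A function that is analytic and bounded by $M$ inside the Bernstein ellipse with
parameter $3$ has an interpolation error of at most $2M\,3^{-b}$, and the
Lebesgue constant is at most $b+1$ \cite[Theorems 8.2 and 15.2]{trefethen}.  The
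ellipses of our intervals lie in $\re Y_B\ge x_{\min}/3$.  Therefore
$M\le(Cn/x_{\min})^{O(m)}$, and the compressed measures have total variation at
most $(Cbn/x_{\min})^{O(m)}$.  We switch on the $O(m)$ layers of compression one
at a time, in the order of the recursion.  The resulting error
in~\eqref{eq:est} is at most
\[
 3^{-b}\,(Cbn/x_{\min})^{O(m)}
\]
at every phase-space point.  Since $n\le1/x_{\min}$, an integer
$b=O(m^2\ell)$ makes this smaller than $\epsilon/3$.

\subsubsection*{Cost}

There are $4^m$ label sets, each with $O(b(m+\ell))$ nodes.  Shifting one node by
one photon and interpolating takes $b\,m^{O(1)}$ operations.  The two beams are
combined over $9^m$ pairs of label sets.  One labelling thus costs at most
$n\ell^3C^m$ operations.  Multiplying by the number of labellings
gives~\eqref{eq:B}, and the three errors add up to at most $\epsilon$.  This
proves~B.

\section{Linear Collider Simulation}
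\label{sec:lc}

\subsubsection*{Cuts}

The cut $\sqrt{s'}\ge\frac34\sqrt s$ implies $X,Y\le7/16$.
Condition~\eqref{eq:cond} then holds with $h=0$ and $\Delta=1/64$, for any number
of photons.  For on-shell $ZH$ production this cut removes nothing up to
$\sqrt s=288$~GeV.  For on-shell top pairs it removes nothing up to about
$460$~GeV.  The soft and collinear cuts enter the cost only through the
logarithm $\ell$.

\subsubsection*{Radiative Return}

Now take any cut $s'\ge2\Delta s$, so that $X,Y\le1-2\Delta$.
Condition~\eqref{eq:cond} holds as soon as the soft photons have
$X_S+Y_S\le4\Delta/5$.  At fixed $n$, this can force $h$ to be of order $n$, and
we then gain nothing over recursion.

Such events are rare in an ensemble summed over multiplicities.  In the eikonal
ensemble with a fixed angular cut, the energy fractions $v_i=x_i+y_i$ form a
Poisson process with density $\nu\,dv/v$ on $[v_{\min},1]$.  Let $j\ge0$ be the
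smallest integer such that the photons with $v_i\le2^{-j}$ have a total fraction
of at most $4\Delta/5$.  We declare the others hard.  The exponential Markov
inequality gives
\[
 \Pr(j>l)\le\exp\big(2\nu-\tfrac45\Delta\,2^l\big).
\]
The number of photons above $2^{-l}$ is Poisson distributed with mean at most
$\nu l\ln2$.  Its exponential moments grow only exponentially in $l$.  Summing
over the values of $j$ with the Cauchy--Schwarz inequality, we see that every
exponential moment of $h$ is bounded independently of $v_{\min}$.  The mean
of~\eqref{eq:B} is therefore at most a constant times
$(1+\bar n)\,\ell^3\epsilon^{-C}$.  Here $\bar n$ is the mean multiplicity,
$\ell$ is evaluated at the cuts, and the constant depends only on $\nu$ and
$\Delta$.

\subsubsection*{Normalization}

An additive error would be of little use if $T$ were typically exponentially
small.  It is not.  For $h=0$, the overall scales $\lambda\in[0,1]$ at which
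$\|T(\lambda)\|<\xi$ form a set of measure at most $C\xi^{1/C}$.

To see this, let $F(u)$ be the azimuthal average of the $(1,2)$ entry of $T$.  It
is bounded by $C$ on $|u|\le\beta$, and $F(0)=1$.  By Jensen's formula it has at
most $C$ zeros $u_j$ in $|u|\le(1+\beta)/2$.  Dividing by their Blaschke factors
and applying Harnack's inequality gives $|F(u)|\ge C^{-1}\prod_j|u-u_j|$ on
$[0,1]$.  The claim follows because $\|T\|\ge|F|$ and $\lambda(u)$ is Lipschitz.

\subsubsection*{Events}

Suppose that a phase-space generator draws the photons from the eikonal
distribution, with independent uniform azimuths and with $x_i,y_i$
obeying~\eqref{eq:cond} for fixed $h$ and $\Delta$.  It also draws the helicities
and the hard final state.  We absorb the Born Jacobian and any further cuts into
$\Gamma$, assume that the result is bounded, and normalize it to
$\tr\Gamma^\dagger\Gamma\le1$.  The exact event weight is
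$\omega=|\tr\Gamma T|^2$.  Let $\kappa$ be its mean.

\medskip\noindent\textbf{C (events).}
\emph{Unweighted events whose distribution is within $\epsilon$ of the exact
tree-level one, in total variation, can be generated with an expected number
$(e^h/\kappa\epsilon)^C$ of phase-space points and
$n\ell^3(e^h/\kappa\epsilon)^C$ further operations per event.}

\medskip
We use Weissler's theorem~\cite{weissler}: the operator that multiplies the
Fourier mode $k$ on the circle by $3^{-|k|/2}$ is a contraction from $L^2$ to
$L^4$.  By Minkowski's inequality, the same is true for its tensor powers.
By~\eqref{eq:graded}, the entries of $T^{[m]}$ contain only modes with
$\sum_i|k_i|\le2m$.  Their $L^4$ norms thus exceed their $L^2$ norms by at most a
factor $3^m$.

Run the algorithm with accuracy $\epsilon'$.  Let $\omega_m$ and $\tilde\omega$
be the weights computed from $T^{[m]}$ and $\tilde T$.  With $\mathbb E$ now
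including all random choices, A and B imply
\[
 \av{|\omega-\omega_m|}+\av{|\omega_m-\tilde\omega|}\le C^{h+1}\epsilon',
 \qquad\av{\omega_m^2}\le C^{h+1}81^m .
\]
Accept each point with probability $\min(1,\tilde\omega/W)$, where
$W=81^m/\epsilon'$.  Then
\[
 \av{|\min(W,\tilde\omega)-\omega|}\le\av{|\tilde\omega-\omega_m|}
 +\frac{\av{\omega_m^2}}W+\av{|\omega_m-\omega|}\le C^{h+1}\epsilon' .
\]
We choose $\epsilon'$ so that the right-hand side is $\kappa\epsilon/2$.  The
accepted distribution is then within $\epsilon$ of the exact one, and the
acceptance rate is at least $\kappa/(2W)$.  This proves~C.  The dependence on
$\kappa$, and the cost of drawing a phase-space point, are shared with any
generator that uses the same sampling.

\section{Conclusion and Outlook}

For ISR in $s$-channel annihilation, the exact tree amplitude can be
approximated with a proven error at a cost almost linear in the number of
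photons.  This replaces the exponential cost of the recursion used in \whizard\
and in later generators.  The same estimates bound the mean event weight and the
truncation error of the soft expansion, uniformly in the multiplicity and in the
soft and collinear cuts.

The proof uses the axial symmetry of the beams and neglects the electron mass.
It does not cover final-state radiation, $t$-channel hard processes or virtual
corrections.  It controls the average over azimuths, and gives no comparable
guarantee at an individual exceptional point.  The operation count does not
address rounding errors.  Sharper constants, in particular in the small-momentum
bound, will be needed before the method can compete in a production generator.

\end{document}
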